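\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Pt}{\mathcal P}
\newcommand{\T}{\mathcal T}

\title[Sizes of Maximal Condorcet Domains]{The Sizes of Maximal Condorcet Domains and the Classification of Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
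A set of linear orders of $n$ alternatives is a Condorcet domain if pairwise majority voting on these orders never produces a cycle. We prove that maximal Condorcet domains of size $t$ exist for infinitely many $n$ if and only if $t=4$ or $t\geq 8$. This answers a question of Akello-Egwell, Leedham-Green, Litterick, Markstr\"om and Riis. In fact every integer from $8$ to $f(n)^{1-o(1)}$ occurs on $n$ alternatives, where $f(n)$ is the largest size of a Condorcet domain. To exclude the remaining small sizes we describe, in terms of simple permutations, the sets of pairs which a maximal domain always reverses together. The same description classifies the symmetric maximal Condorcet domains and proves a conjecture of Karpov and Slinko.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $A$ be a set of $n$ alternatives, which we call \emph{letters}. We write a linear order of $A$ as a word $u$, its reverse as $\bar u$, and its restriction to $B\subseteq A$ as $u|_B$. A \emph{domain} on $A$ is a non-empty set of linear orders of $A$. Its \emph{patterns} on a triple of letters are the restrictions of its orders to that triple. A set of patterns of the form $\{abc,bca,cab\}$ is called \emph{cyclic}. The symbol $[a,b]$ always denotes an interval of integers.

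\begin{definition}
A \emph{Condorcet domain} is a domain whose patterns on no triple include a cyclic set. It is \emph{maximal} if it is contained in no other Condorcet domain on the same letters. We abbreviate ``maximal Condorcet domain'' to \emph{maximal domain}.
\end{definition}

These are exactly the domains on which the majority relation of any odd number of voters is transitive; see the survey \cite{PS2}. Put
$$
\Sp_n:=\{\,|D| \mid D \text{ is a maximal domain on $n$ letters}\,\},\qquad f(n):=\max \Sp_n .
$$
Akello-Egwell, Leedham-Green, Litterick, Markstr\"om and Riis listed all maximal domains with $n\leq 7$ by computer, and asked the following \cite[\S4.2]{ALLMR}.

\begin{problem}\label{main problem}
Does $9$ belong to $\Sp_n$ for infinitely many $n$? Which integers $t$ belong to $\Sp_n$ for infinitely many $n$?
\end{problem}

\subsection{}
Two lines of earlier work bear on this problem.

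\medskip\noindent
{\bf Large domains.}
Most work on $\Sp_n$ concerns its largest element. Fishburn \cite{F} showed that $f(n)$ grows exponentially faster than $2^n$, and Raz \cite{Raz} proved that $f(n)\leq C^n$ for an absolute constant $C$. The value of $f(n)$ is known for $n\leq 8$, see \cite{ALLMR,LMR}, and constructions for larger $n$ are given in \cite{DKK,KS2,KMRZ}.

\medskip\noindent
{\bf Small and symmetric domains.}
Raynaud \cite{Ray} discovered maximal domains with only four orders. A domain is \emph{symmetric} if it is closed under reversal. Danilov and Koshevoy \cite{DK} constructed symmetric maximal domains of size $4$, and of sizes equal to larger powers of two, on arbitrarily many letters. Combining these with Fishburn's replacement scheme gives further solutions $t$ of Problem~\ref{main problem}, all divisible by $4$. To our knowledge no other solution was known. Karpov and Slinko \cite{KS1} described the four-element examples by simple permutations. They reduced the classification of symmetric maximal domains to the indecomposable ones, and conjectured that the four-element examples are the only non-trivial indecomposable ones.

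\subsection{}
To state our results we recall two constructions. An \emph{interval} of an order is a set of consecutive letters. A pair $(e,u)$ of orders of $m\geq 2$ letters is \emph{simple} if $e$ and $u$ have no common interval with more than one and fewer than $m$ elements. When $e=12\cdots m$ this says that $u$ is a simple permutation. Simple pairs exist for $m=2$ and for every $m\geq 4$, but not for $m=3$; see \cite{AA}. If $(e,u)$ is simple then so is $(e,\bar u)$.

\begin{definition}
A \emph{Raynaud domain} is a domain $\{e,\bar e,u,\bar u\}$, where $(e,u)$ is a simple pair on at least four letters. A domain is \emph{basic} if it is a Raynaud domain or consists of both orders of two letters.
\end{definition}

\begin{definition}
Let $E$ be a domain on $\{1,\dots,m\}$, and let $D_1,\dots,D_m$ be domains on disjoint non-empty sets. The \emph{inflation} of $E$ by $D_1,\dots,D_m$ is
$$
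E[D_1,\dots,D_m]:=\{\,w_{i_1}w_{i_2}\cdots w_{i_m}\mid i_1i_2\cdots i_m\in E,\ w_i\in D_i\,\}.
$$
A domain on $n$ letters is \emph{decomposable} if it is such an inflation with $1<m<n$.
\end{definition}

The inflation has $|E|\prod_i|D_i|$ orders. If all the $D_i$ except $D_j$ are domains on one letter, we speak of \emph{inflating the letter $j$ by $D_j$}. This is the replacement scheme of \cite{F}.

\subsection{}
Our main theorem determines $\Sp_n$ on a range whose logarithm is asymptotic to that of $f(n)$.

\begin{theorem}\label{main theorem}
\leavevmode
\begin{itemize}
\item[(i)] For $n\geq 5$, the maximal domains on $n$ letters with at most seven orders are exactly the Raynaud domains. Hence $\Sp_n\cap[1,7]=\{4\}$.
\item[(ii)] For $n\geq 28$, the set $\Sp_n$ contains every integer $t$ with $8\leq t\leq 2^{n/2-3}$.
\item[(iii)] For every $\varepsilon>0$ and all sufficiently large $n$, the set $\Sp_n$ contains every integer $t$ with $8\leq t\leq f(n)^{1-\varepsilon}$.
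\end{itemize}
\end{theorem}

Parts (i) and (ii) solve Problem~\ref{main problem}.

\begin{corollary}
An integer $t$ belongs to $\Sp_n$ for infinitely many $n$ if and only if $t=4$ or $t\geq 8$. Each such $t$ belongs to $\Sp_n$ for all sufficiently large $n$. \qed
\end{corollary}

\begin{example}\label{nine}
The orders
$$
\begin{array}{llll}
x123456, & 1x23456, & 12x3456, & 123x456,\\
x461352, & 4x61352, & 46x1352, & \\
x654321, & x253164 & &
\end{array}
$$
form a maximal domain of size $9$. Deleting $x$ leaves a Raynaud domain. The letter $x$ precedes $5$ in every order, and the construction will allow arbitrarily many such letters. In this way we obtain $9\in\Sp_n$ for every $n\geq 6$; see Remark~\ref{nine remark}.
\end{example}

The structure theory behind part (i) also proves the conjecture of Karpov and Slinko.

\begin{theorem}\label{symmetric theorem}
The symmetric maximal domains on at least two letters are exactly the inflations $E[D_1,\dots,D_m]$ in which $E$ is basic and each $D_i$ is a symmetric maximal domain. In particular, every indecomposable symmetric maximal domain on at least three letters is a Raynaud domain.
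\end{theorem}

We do not determine which sizes close to $f(n)$ occur. There can be gaps in that range: $f(8)=224$, while $223\notin\Sp_8$ by \cite{LMR}. None of our proofs uses computer enumeration.

\subsection{}
{\bf Organization of the paper.}
Section~\ref{prelim} collects local consequences of maximality. In \S\ref{classes} we combine them with results on simple permutations from \cite{DDMRWW} to describe the pairs which a maximal domain reverses together. Theorem~\ref{symmetric theorem} is deduced in \S\ref{symmetric} and Theorem~\ref{main theorem}(i) in \S\ref{small}. In \S\ref{sweeps} we give a way of adding one letter to a maximal domain, and use it to prove parts (ii) and (iii).

\section{Preliminaries on Condorcet domains}\label{prelim}

The six orders of a triple form two cyclic sets, which are exchanged by reversal. Thus a Condorcet domain has at most four patterns on each triple. Two patterns from different cyclic sets put some letter in the same position, and they are the only patterns which put it there. This gives Sen's criterion \cite{S}: a domain is a Condorcet domain if and only if each triple satisfies a \emph{never condition}, that is, has a letter which is never first, never in the middle, or never last in that triple.

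We write $ab$ also for the unordered pair $\{a,b\}$. Let $\Inv(u,v)$ be the set of pairs on which the orders $u$ and $v$ disagree. For a set $X$ of pairs, let $u^X$ be the relation obtained from $u$ by reversing the pairs in $X$; it need not be a linear order.

\begin{definition}
Let $D$ be a domain. A pair is \emph{fixed} if all orders of $D$ agree on it, and \emph{free} otherwise. Two free pairs are equivalent if each set $\Inv(u,v)$ with $u,v\in D$ contains both or neither of them. The equivalence classes are the \emph{classes} of $D$.

The orders of $D$ orient a class in exactly two ways, which we call its \emph{states}. Two classes \emph{cross} if all four combinations of their states occur in $D$.
\end{definition}

The next lemma consists of standard facts about the median graph of a maximal domain. See \cite{DK,PS1} for this point of view, and \cite{GP} for Condorcet domains in Coxeter groups. We include the proofs.

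\begin{lemma}\label{median}
Let $D$ be a maximal domain.
\begin{itemize}
\item[(i)] The majority relation $\maj(u,v,w)$ of any $u,v,w\in D$ belongs to $D$.
\item[(ii)] One can pass within $D$ from any $u$ to any $v$ by reversing the classes contained in $\Inv(u,v)$ one at a time. In particular, for every class $X$ there is an order $u$ with $u,u^X\in D$.
\item[(iii)] If $X$ and $Y$ cross, then $D$ contains a \emph{square} $\{u,u^X,u^Y,u^{X\cup Y}\}$.
\item[(iv)] If $D$ has $h$ classes and $\kappa$ pairs of crossing classes, then $|D|\geq 1+h+\kappa$. If three classes cross pairwise, then $|D|\geq 8$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The majority relation is a linear order. Any two of its comparisons hold together in one of $u,v,w$. Since the position of a letter in a triple is specified by two comparisons, the majority satisfies every never condition of $D$. By maximality it lies in $D$.

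(ii) Suppose $u\neq v$, and choose $w\in D\setminus\{u\}$ with $\Inv(u,w)$ minimal subject to being contained in $\Inv(u,v)$. If $\Inv(u,w)$ contained two classes, there would be $z\in D$ with $\Inv(u,z)$ containing exactly one of them. Then
$\Inv(u,\maj(u,w,z))=\Inv(u,w)\cap\Inv(u,z)$
would contradict minimality. So $\Inv(u,w)$ is a class, and we continue from $w$.

(iii) Apply (ii) within each state of $Y$. This gives $p,p^X,q,q^X\in D$ such that $p$ and $q$ agree on $X$ and disagree on $Y$. Every $z$ on a path from $p$ to $q$ as in (ii) satisfies $z^X=\maj(z,p^X,q^X)\in D$. One step of this path reverses $Y$, and it yields a square.

(iv) Encode the state of $X$ by a function $\chi_X\colon D\to\{0,1\}$. Consider a linear relation among the functions $1$, $\chi_X$, and $\chi_X\chi_Y$ for crossing $X,Y$. Alternating sums over squares show that the products have coefficient zero. Comparing $u$ with $u^X$ then does the same for $\chi_X$. So these $1+h+\kappa$ functions are independent. Finally, prescribe states for three pairwise crossing classes. Each two of the three states are realized by an order of $D$, and the majority of these three orders realizes all of them.
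\end{proof}

\begin{lemma}\label{free pairs}
Let $D$ be a maximal domain on $n$ letters.
\begin{itemize}
\item[(i)] Two letters which are adjacent in some order of $D$ form a free pair.
\item[(ii)] If $n\geq 4$, every letter lies in at least three free pairs.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $a$ precedes $b$ throughout $D$, and immediately precedes it in $u\in D$. Adjoin the order obtained from $u$ by exchanging $a$ and $b$. A new pattern arises only on a triple $\{a,b,c\}$. It is $bac$ or $cba$, and it is the only pattern there with $b$ before $a$. Its cyclic set contains both $bac$ and $cba$, and so is not completed. This contradicts maximality.

(ii) Suppose that $x$ lies in no free pair other than possibly $xy$ and $xz$. There is a fourth letter, and after reversing all orders we may assume that it always follows $x$. Then $x$ always has an immediate successor, which by (i) is $y$ or $z$. Hence $x$ is never last in $\{x,y,z\}$.

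We claim that $\{x,y,z\}$ is an interval of each $w\in D$. If $x$ is not the first letter of $w$, this follows from (i). Otherwise we may suppose that $w=xy\cdots$. Adjoin the order $w'=yx\cdots$ obtained by exchanging the first two letters. The letter $x$ is still never last in $\{x,y,z\}$. Every other triple containing $x$ still has a fixed pair, and so carries no cyclic set. Thus $w'\in D$, and by (i) its third letter is $z$. This proves the claim.

Each letter outside $\{x,y,z\}$ stays on one side of $x$, and therefore on one side of all three letters. But one such letter is adjacent to one of $x,y,z$ in any given order, contradicting (i).
\end{proof}

The following lemma identifies the only obstacle to reversing part of a class.

\begin{lemma}\label{splitting}
Let $X$ be a class of a maximal domain $D$, and let $u,u^X\in D$. Suppose that $\emptyset\neq X'\subsetneq X$ and that $u^{X'}$ is a linear order. Then there are letters $a,b,c$ such that $ab\in X'$, $ac\in X\setminus X'$, and $bc$ belongs to a class which crosses $X$.
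\end{lemma}

\begin{proof}
The order $z=u^{X'}$ is not in $D$, since $X$ is a class. Hence on some triple its pattern is new and completes a cyclic set. Being new, this pattern differs from those of $u$ and $u^X$. So the triple contains pairs $ab\in X'$ and $ac\in X\setminus X'$.

If $bc\in X$, then $D$ has only two patterns on the triple. They are reverses of each other, so one more pattern cannot complete a cyclic set. Thus $bc\notin X$. After possibly exchanging the names $b$ and $c$ for the rest of the proof, the patterns of $u$ and $u^X$ are $abc$ and $bca$ in some order, and the pattern of $z$ is $bac$. Since $bac$ completes a cyclic set, $D$ also has the patterns $acb$ and $cba$. Both orientations of $bc$ therefore occur with each state of $X$.
\end{proof}

Call a triple \emph{rainbow} for two classes $X,Y$ if one of its pairs lies in $X$, one in $Y$, and one in neither. We regard a class as a graph, whose vertex set is the set $M(X)$ of letters occurring in its pairs.

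\begin{lemma}\label{rainbow}
Let $X$ and $Y$ be distinct classes of a maximal domain $D$.
\begin{itemize}
\item[(i)] If $X$ and $Y$ cross, they have no rainbow triple. If moreover the graph $X$ is connected and $c\notin M(X)$, then $Y$ contains all or none of the pairs $ac$ with $a\in M(X)$.
\item[(ii)] If $X$ and $Y$ have no rainbow triple and $u,u^X,u^Y\in D$ for some $u$, then they cross.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On a rainbow triple a square would give four patterns which agree on one pair, whereas only three such patterns exist. Now let $c\notin M(X)$, $ac\in Y$ and $aa'\in X$. As $a'c\notin X$, we must have $a'c\in Y$. Connectivity gives the second assertion.

(ii) Put $z=u^{X\cup Y}$. On a triple which does not contain pairs from both classes, $z$ agrees with $u^X$ or $u^Y$. Any other triple has two pairs $ab,ac$ in one of the classes and $bc$ in the other. Reversing $ab$ and $ac$ but not $bc$ in $u$ gives a linear order, so $a$ is not between $b$ and $c$ in $u$. Since $ab$ and $ac$ are reversed together, $a$ precedes both $b$ and $c$, or follows both, in $z$ and in every order of $D$. Hence $z$ is transitive on every triple and $D\cup\{z\}$ is a Condorcet domain. So $z\in D$.
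\end{proof}

That replacement preserves maximality is noted in \cite{ALLMR}. We give a proof, since we shall apply it to domains which have fixed pairs.

\begin{lemma}\label{inflation}
The inflation $D=E[D_1,\dots,D_m]$ is a maximal domain if and only if $E,D_1,\dots,D_m$ are maximal domains.
\end{lemma}

\begin{proof}
Let $B_i$ be the set of letters of $D_i$. A triple inside one $B_i$ has the patterns of $D_i$, and a triple meeting three of these sets has the patterns of $E$. In any other triple one letter is never in the middle. So $D$ is a Condorcet domain if and only if all its constituents are. Enlarging a constituent enlarges $D$, which proves one implication.

Conversely, let the constituents be maximal and let $D\cup\{z\}$ be a Condorcet domain. Then $z|_{B_i}\in D_i$, and the restriction of $z$ to any transversal of $B_1,\dots,B_m$ is an order of $E$. It remains to show that no $a\in B_j$ lies between two letters of $B_i$ in $z$, where $j\neq i$. If $ij$ is fixed in $E$, this follows from the statement on transversals. Suppose that $ij$ is free and that $a$ lies between letters $b,b'$ which are adjacent in $z|_{B_i}$. By Lemma~\ref{free pairs}(i) the pair $bb'$ is free in $D_i$. Thus $D$ has all four patterns on $\{a,b,b'\}$ in which $a$ is not in the middle, and $z$ supplies a fifth, a contradiction.
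\end{proof}

\section{Simple permutations and the classes of a maximal domain}\label{classes}

Fix an order $e$. A set $X$ of pairs is an \emph{inversion set} for $e$ if $e^X$ is a linear order. The complement of an inversion set is an inversion set, since it corresponds to the reverse order. A non-empty inversion set is \emph{irreducible} if it is not the disjoint union of two non-empty inversion sets.

We need two results of Dewji, Dimitrov, McCabe, Roth, Wehlau and Wilson. They are closely related to Gallai's theory of transitive orientations \cite{G}; see Katth\"an \cite{K}.

\begin{proposition}[{\cite[\S3]{DDMRWW}}]\label{irreducible}
Let $e\neq u$ be orders of the same set.
\begin{itemize}
\item[(i)] If $(e,u)$ is simple, then $\Inv(e,u)$ is irreducible.
\item[(ii)] If $\Inv(e,u)$ is irreducible, then there is an interval $M$ of $e$, divided into consecutive intervals $B_1,\dots,B_m$, such that $u$ is obtained from $e$ by rearranging the $B_i$ and preserving the order within each of them. Either $m=2$ and the two intervals are exchanged, or $m\geq 4$ and the rearrangement is a simple permutation.
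\end{itemize}
\end{proposition}

Part (ii) is stated recursively in \cite{DDMRWW}, and the form above is obtained as follows. Take a minimal common interval $M$ of $e$ and $u$ containing a pair of $\Inv(e,u)$. The inversions inside $M$ and the remaining inversions both form inversion sets, so there are no remaining ones. By the substitution decomposition \cite{AA}, $M$ is a disjoint union of at least two common intervals on which $e$ and $u$ induce a simple pair. By minimality these intervals contain no inversions.

\begin{lemma}\label{simple graph}
Let $(e,u)$ be a simple pair on $m$ letters with $e\neq u$. Then the graph $\Inv(e,u)$ on these letters is connected, and no two letters have the same neighbours in it. If $m\geq 4$, the orders $e,\bar e,u,\bar u$ have four different first letters.
\end{lemma}

\begin{proof}
If $ab$ is an inversion and $c$ lies between $a$ and $b$ in $e$ or in $u$, then $ac$ or $bc$ is an inversion. So every component is a common interval, and the graph is connected.

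Suppose that $a$ and $b$ have the same neighbours. Then $ab$ is not an inversion, and the same letters lie between $a$ and $b$ in $e$ and in $u$. Together with $a$ and $b$ these letters form a common interval, which must be the whole set. So $e$ and $u$ have the same first letter, contradicting connectivity.

Finally, if two of the four orders had the same first letter, the other $m-1$ letters would form a common interval of $e$ and $u$.
\end{proof}

The next lemma is known \cite{DK,KS1}; here is a short proof.

\begin{lemma}\label{raynaud}
Every Raynaud domain is maximal.
\end{lemma}

\begin{proof}
The orders $e,\bar e,u,\bar u$ put at most two letters of any triple in the middle, so they form a Condorcet domain. Let $D$ be a maximal domain containing it. Taking majorities with $e$ and with $\bar e$ shows that the sets $\Inv(e,z)$, $z\in D$, are closed under intersection and union. They include $X=\Inv(e,u)$ and its complement $X^c$. If $W$ is one of these sets, then $W\cap X$ is an inversion set, and so is $X\setminus W$, the complement of $W\cup X^c$. By Proposition~\ref{irreducible}(i), $W\cap X$ is $\emptyset$ or $X$. The same holds for $X^c$, and so $|D|=4$.
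\end{proof}

\begin{theorem}\label{class theorem}
Let $X$ be a class of a maximal domain $D$. The graph $X$ is connected, and $M(X)$ has a unique partition into \emph{blocks} $B_1,\dots,B_m$ with the following properties. Whenever $u,u^X\in D$, the set $M(X)$ and the blocks are intervals of $u$, and $u^X$ is obtained from $u$ by rearranging the blocks. Moreover, one of the following holds.
\begin{itemize}
\item[(I)] We have $m=2$, and $X$ consists of all pairs between $B_1$ and $B_2$.
\item[(II)] We have $m\geq 4$, and the rearrangement is a simple permutation. The pairs between different blocks which are not in $X$ form a class $X^*$, and $X^*$ crosses $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u,u^X\in D$. We first show that $X$ is irreducible as an inversion set for $u$. Suppose that $X$ is the disjoint union of non-empty inversion sets $X'$ and $X''$. Lemma~\ref{splitting} gives $ab\in X'$ and $ac\in X''$ with $bc\notin X$. Then $u,u^{X'},u^{X''},u^X$ have four different patterns on $\{a,b,c\}$ which agree on $bc$. This is impossible.

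Proposition~\ref{irreducible}(ii) now provides the blocks. By Lemma~\ref{simple graph} the graph $X$ is connected, and two of its vertices lie in the same block exactly when they have the same neighbours. So the blocks do not depend on $u$. It remains to prove the assertion about the set $X^*$ when $m\geq 4$.

Choose two blocks which are adjacent in $u$ and are reversed in $u^X$, and let $X'\subsetneq X$ be the set of pairs between them. Lemma~\ref{splitting} gives $ab\in X'$, $ac\in X\setminus X'$ and a class $Y$ which contains $bc$ and crosses $X$. The letters $b$ and $c$ lie in different blocks, since otherwise $ac\in X'$. Hence $Y$ meets $X^*$. Fix a square $\{v,v^X,v^Y,v^{X\cup Y}\}$ in $D$.

To show that $X^*\subseteq Y$ we adapt the argument with transversals in \cite[\S3]{DDMRWW}. For a transversal $F$ of the blocks, let $X^*_F$ be the set of pairs of $X^*$ inside $F$. This is the inversion set for $v|_F$ of the reverse of $v^X|_F$, so it is irreducible by Proposition~\ref{irreducible}(i). Its subsets $X^*_F\cap Y$ and $X^*_F\setminus Y$ are the inversion sets of $v^Y|_F$ and of the reverse of $v^{X\cup Y}|_F$. Consequently $Y$ contains all of $X^*_F$ or none of it.

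If $F$ and $F'$ differ in one letter, then $X^*_F$ and $X^*_{F'}$ share a pair. Otherwise every edge of the connected graph $X^*_F$ would contain that letter. The letter would then be joined in $X^*_F$ to all other letters of $F$, although the restriction of $X$ to $F$ is connected. Any two transversals are linked by a sequence of such changes. Since $Y$ meets $X^*$, it follows that $X^*\subseteq Y$.

Suppose that $X^*\neq Y$. The relation $v^{X^*}$ is a linear order, because it is a rearrangement of the blocks. Lemma~\ref{splitting}, applied to $Y$, gives $ab\in X^*$ and $ac\in Y\setminus X^*$ with $bc\notin Y$. If $c\in M(X)$, then $c$ lies in the block of $a$, so $bc\in X^*\subseteq Y$. If $c\notin M(X)$, then $bc\in Y$ by Lemma~\ref{rainbow}(i). Both cases are contradictory, and so $X^*=Y$.
\end{proof}

We speak of classes of \emph{type I} and \emph{type II}. If $X$ has type II then so does $X^*$, with the same blocks, and $X^{**}=X$.

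\begin{corollary}\label{cuts}
Let $X$ be a class of type I, and let $u,u^X\in D$. If a block of $X$ is cut into two non-empty intervals of $u$, then some class crossing $X$ contains a pair with one letter in each of them. A class of $D$ which crosses no other class consists of a single pair.
\end{corollary}

\begin{proof}
By symmetry suppose that the first block is cut, so that $M(X)$ appears in $u$ as $B'B''B_2$. Let $X'$ be the set of pairs between $B''$ and $B_2$. The letters given by Lemma~\ref{splitting} must satisfy $a\in B_2$, $b\in B''$ and $c\in B'$. This proves the first assertion. The second follows, since every class of type II crosses another class.
\end{proof}

\begin{corollary}\label{full support}
Let $D$ be a maximal domain on $A$, and let $X$ be a class with $M(X)=A$. Then $D=E[D_1,\dots,D_m]$, where $E$ is basic and the $D_i$ are maximal domains on the blocks of $X$.
\end{corollary}

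\begin{proof}
Every pair between different blocks lies in $X$ in type I, and in $X\cup X^*$ in type II. So the blocks are intervals in every order of $D$, and their arrangements form a basic domain $E$. Hence $D$ is contained in the Condorcet domain $E[D|_{B_1},\dots,D|_{B_m}]$. By maximality they are equal, and Lemma~\ref{inflation} applies.
\end{proof}

\section{Symmetric domains}\label{symmetric}

A symmetric Condorcet domain omits two mutually reverse patterns on each triple, so each triple has a letter which is never in the middle. Conversely, such conditions are preserved by reversal. Thus the symmetric maximal domains are exactly the maximal domains which satisfy a never-middle condition on every triple.

\begin{proof}[Proof of Theorem~\ref{symmetric theorem}]
The inflations in the statement are symmetric, and they are maximal by Lemmas~\ref{inflation} and~\ref{raynaud}.

Conversely, let $D$ be a symmetric maximal domain on $A$ and fix $u\in D$. Every pair is free, because $\bar u\in D$. Let $X$ be the class of the pair formed by the first and last letters of $u$. By Lemma~\ref{median}(ii) there are orders $p,p^X\in D$, and we may assume that $p$ agrees with $u$ on $X$. The orders $p^X$ and $\bar p$ agree on $X$ and disagree on every other pair. Therefore
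$$
u^X=\maj(u,p^X,\bar p)\in D.
$$
By Theorem~\ref{class theorem}, $M(X)$ is an interval of $u$. It contains both end letters, so it is $A$. Corollary~\ref{full support} gives $D=E[D_1,\dots,D_m]$, and the $D_i$ are symmetric since they are restrictions of $D$. If $D$ is indecomposable then $m=|A|$ and $D=E$.
\end{proof}

\begin{corollary}
Let $a_n$ be the number of symmetric maximal domains containing a given order of $n$ letters, and let $\sigma_m$ be the number of simple permutations of length $m$. Then $G(z)=\sum_{n\geq 1}a_nz^n$ satisfies
$$
G=z+G^2+\frac12\sum_{m\geq 4}\sigma_mG^m .
$$
\end{corollary}

\begin{proof}
In $E[D_1,\dots,D_m]$ with $E$ basic, the sets of letters of the $D_i$ are the blocks of the class containing the two end letters of the given order. So the expression in Theorem~\ref{symmetric theorem} is unique. A given order of $m$ letters lies in one basic domain if $m=2$, and in $\sigma_m/2$ basic domains if $m\geq 4$.
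\end{proof}

The same equation is obtained in \cite[\S6]{DDMRWW} for the partitions of the set of all pairs into irreducible inversion sets. Its solution has coefficients $1,1,2,6,23,114,717,\dots$.

\section{Domains with at most seven orders}\label{small}

Throughout this section $D$ is a maximal domain on a set $A$ of $n\geq 5$ letters, and $|D|\leq 7$. Let $h$ be the number of classes and $\kappa$ the number of pairs of crossing classes. Lemma~\ref{median}(iv) gives $h+\kappa\leq 6$. If $\kappa\geq 3$ then $h=\kappa=3$, so three classes cross pairwise, which is impossible. Hence
\begin{equation}\label{few}
\kappa\leq 2,\qquad h\leq 6-\kappa .
\end{equation}
Choose a square for each pair of crossing classes. Two squares in a set of at most seven orders must meet, so there is an order $u\in D$ which lies in all the chosen squares. Then $u^X\in D$ for every class $X$ which crosses another class. For such $X$, the set $M(X)$ and the blocks of $X$ are intervals of $u$.

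Write $Y\prec X$ if $Y$ crosses $X$ and $M(Y)$ is contained in a block of $X$. Each pair of crossing classes gives at most one such relation.

\begin{lemma}\label{nesting}
Suppose that $X$ and all classes crossing $X$ have type I. Then
$$
|M(X)|-2\leq\sum_{Y\prec X}\bigl(|M(Y)|-1\bigr).
$$
\end{lemma}

\begin{proof}
By Corollary~\ref{cuts} we may assume that $X$ crosses some class, so that $u^X\in D$. There are $|M(X)|-2$ ways to cut a block of $X$ into two non-empty intervals of $u$. By the same corollary each cut separates a pair $bc$ of some class $Y$ crossing $X$.

Let $B$ be the block containing $b$ and $c$. Suppose that $Y$ joins a letter of $B$ to a letter $d\notin B$. All pairs between the two blocks of $X$ lie in $X$, so $d\notin M(X)$. By Lemma~\ref{rainbow}(i) the letters $b,c,d$ then form a triangle in the bipartite graph $Y$, which is absurd. As $Y$ is connected, we conclude that $Y\prec X$. Finally, the interval $M(Y)$ of $u$ is separated by only $|M(Y)|-1$ of the cuts.
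\end{proof}

\begin{lemma}\label{type two exists}
The domain $D$ has a class of type II.
\end{lemma}

\begin{proof}
By Lemma~\ref{free pairs}(ii) there are at least $\lceil 3n/2\rceil\geq 8$ free pairs. Suppose that all classes have type I. We use Lemma~\ref{nesting} to show that there are at most seven.

A class with no class below it under $\prec$ has one pair. A class with exactly one class below it, consisting of one pair, has at most two pairs. So if there is at most one relation, the number of free pairs is at most $h+\kappa\leq 6$. Otherwise there are exactly two relations and $h\leq 4$. There are three possibilities.
\begin{itemize}
\item[(a)] The relations are $Y\prec X$ and $Y'\prec X$. Then $|M(X)|\leq 4$, so $|X|\leq 4$, and every other class has one pair.
\item[(b)] The relations are $Y\prec X\prec Z$. Then $|M(X)|\leq 3$ and $|M(Z)|\leq|M(X)|+1$. One block of $Z$ contains $M(X)$, so it equals $M(X)$ and the other block is a single letter. Thus $|X|\leq 2$ and $|Z|\leq 3$, and every other class has one pair.
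\item[(c)] In the remaining case two classes have at most two pairs each, and every other class has one pair.
\end{itemize}
In each case there are at most $h+3\leq 7$ free pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(i)]
Raynaud domains are maximal by Lemma~\ref{raynaud}. We must show that $D$ is one.

Suppose first that some class $X$ of type II has $M(X)=A$. By Corollary~\ref{full support}, $D=E[D_1,\dots,D_m]$ with $E$ a Raynaud domain. Since $|D|\leq 7$, each $D_i$ has one order. A maximal domain with one order has one letter, so $D=E$.

Now assume that $M(X)\neq A$ for every class $X$ of type II. For such a class, choose a letter $a\notin M(X)$ adjacent in $u$ to the interval $M(X)$. Consider the square $\{u,u^X,u^{X^*},u^{X\cup X^*}\}$. By Lemma~\ref{simple graph}, the letters of $M(X)$ adjacent to $a$ in these four orders lie in four different blocks. Lemma~\ref{free pairs}(i) therefore gives the following.
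\begin{itemize}
\item[($*$)] There are free pairs $ab_1,\dots,ab_4$ outside $X\cup X^*$ such that $b_1,\dots,b_4$ lie in four different blocks of $X$.
\end{itemize}
Fix a class $X$ of type II, using Lemma~\ref{type two exists}. If $\kappa=1$, then by \eqref{few} there are at most three classes other than $X$ and $X^*$. Each has one pair by Corollary~\ref{cuts}, contradicting ($*$). Thus $\kappa=2$.

Suppose that the second crossing involves $X$ or $X^*$. By symmetry let a class $Z\neq X$ cross $X^*$. Consider a triple with $bc\in X$ and $bd\in Z$. If $d\notin M(X)$, then Lemma~\ref{rainbow}(i), applied to $X^*$ and $Z$, gives $cd\in Z$. If $d\in M(X)$, then $d$ lies in the block of $b$, and $cd\in X$. Hence $X$ and $Z$ have no rainbow triple. Since $u,u^X,u^Z\in D$, they cross by Lemma~\ref{rainbow}(ii). This contradicts $\kappa=2$.

So the second crossing is between two further classes $Z$ and $Z'$, and by \eqref{few} there are no others. If both had type I, they would contain at most three pairs in total by Lemma~\ref{nesting}, contradicting ($*$). We may therefore assume that $Z$ has type II, and then $Z'=Z^*$.

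The pairs in ($*$) lie in $Z\cup Z^*$, so the set $N=M(X)\cap M(Z)$ meets at least two blocks of $X$. Applying ($*$) to $Z$ shows that $N$ also meets at least two blocks of $Z$. Some two letters of $N$ are then separated by both partitions. Indeed, take two letters of $N$ in different blocks of $X$; if they lie in one block of $Z$, any letter of $N$ in another block of $Z$ is separated from one of them by both partitions. The resulting pair lies in both $X\cup X^*$ and $Z\cup Z^*$. This final contradiction completes the proof.
\end{proof}

\section{Sweeps and proof of the main theorem}\label{sweeps}

We now construct domains of prescribed size. A new letter is placed in front of every order and is then allowed to move past certain prefixes. Moving it through the whole of one order is in the spirit of the concatenation and shuffle constructions of \cite{DKK,KS2}. We also allow it to move along several orders and to stop early. This is what keeps the size bounded as the number of letters grows.

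\begin{definition}
Let $D$ be a domain on $A$. A \emph{sweep} for $D$ is a set $\T$ of prefixes of orders of $D$ such that
\begin{itemize}
\item[(T1)] $\T$ contains the empty word and is closed under taking prefixes;
\item[(T2)] different non-empty words of $\T$ have different last letters;
\item[(T3)] if $p\in\T$, $c\in A$, and $pc$ is a prefix of an order of $D$, then $c$ is the last letter of some word of $\T$.
\end{itemize}
For a new letter $x$, put $D_\T:=\{\,pxq\mid p\in\T,\ pq\in D\,\}$.
\end{definition}

If $N_D(p)$ denotes the number of orders of $D$ with prefix $p$, then
\begin{equation}\label{sweep size}
|D_\T|=\sum_{p\in\T}N_D(p).
\end{equation}
The set of all prefixes of one order of $D$ is always a sweep.

\begin{proposition}\label{sweep}
If $\T$ is a sweep for a maximal domain $D$, then $D_\T$ is a maximal domain.
\end{proposition}

\begin{proof}
Deleting $x$ from $D_\T$ gives $D$. So to see that $D_\T$ is a Condorcet domain it suffices to consider triples $\{x,b,c\}$. If no word of $\T$ contains both $b$ and $c$, then $x$ is never last in the triple. Suppose that some word of $\T$ contains $b$ and, later, $c$. By (T1) and (T2), every word of $\T$ which contains $c$ contains $b$ before it. Hence $c$ is never first in the triple.

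Now let $D_\T\cup\{z\}$ be a Condorcet domain, and write $z=rxs$. The order $w=rs$ lies in $D$, since $D$ is maximal. Suppose that $r\notin\T$, and let $pc$ be the shortest prefix of $r$ which is not in $\T$, with $c$ a letter. By (T3) there is a word $p'c\in\T$, and necessarily $p'\neq p$. Choose $w'\in D$ with prefix $p'c$.

Suppose that some letter $b$ of $p'$ does not occur in $p$. Inserting $x$ into $w'$ at the front, after $p'$, and after $p'c$ gives the patterns $xbc$, $bxc$ and $bcx$. The order $xw$ gives $xcb$. In $z$ the letter $c$ precedes both $b$ and $x$. This is a fifth pattern, which is impossible.

So every letter of $p'$ occurs in $p$. By (T1) and (T2), $p'$ is a proper prefix of $p$. Let $b$ be a letter of $p$ which is not in $p'$. Inserting $x$ into $w$ at the front and after $p$ gives $xbc$ and $bxc$. Inserting it into $w'$ at the front and after $p'c$ gives $xcb$ and $cxb$. The order $z$ gives the fifth pattern $bcx$, again a contradiction. Therefore $r\in\T$ and $z\in D_\T$.
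\end{proof}

\begin{definition}
A maximal domain is \emph{pointed} at one of its orders $v$ if no other order of the domain has the same first letter as $v$. Let $\Pt_n\subseteq\Sp_n$ be the set of sizes of pointed maximal domains on $n$ letters.
\end{definition}

We shall use two kinds of sweep. The first multiplies the size by a given factor and adds a term which we can vary.

\begin{lemma}\label{multiply}
For each $q\in\Sp_k$ there is an integer $C$ with $k\leq C\leq kq$ such that
$$
q(s+j-1)+C+n-j\in\Pt_{n+k}
$$
whenever $s\in\Pt_n$ and $1\leq j\leq n$. In particular,
\begin{equation}\label{two steps}
s+n\in\Pt_{n+1}\qquad\text{and}\qquad[\,2s+n+1,\ 2s+2n\,]\subseteq\Pt_{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a maximal domain of size $q$ on $k$ letters. Fix $y=y_1\cdots y_k\in Q$ and put $C=\sum_{i=1}^kN_Q(y_1\cdots y_i)$. Take a maximal domain of size $s$ which is pointed at $v=v_1\cdots v_n$, and inflate the letter $v_j$ by $Q$. The result $D$ is maximal by Lemma~\ref{inflation}. Let $\T$ consist of all prefixes of
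$$
v'=v_1\cdots v_{j-1}\,y\,v_{j+1}\cdots v_n .
$$
An order of $D$ which shares a non-empty prefix with $v'$ must come from $v$. So in \eqref{sweep size} the empty word contributes $qs$, the next $j-1$ prefixes contribute $q$ each, the next $k$ contribute $C$ in total, and the last $n-j$ contribute $1$ each. Thus the maximal domain $D_\T$ has the stated size, and it has $n+k$ letters. Its only order ending in $x$ is $v'x$. Reversing all of its orders gives a pointed domain.

For \eqref{two steps}, take $k=q=C=1$ and $k=q=C=2$.
\end{proof}

Define
$$
\lambda_k=\binom k2+1,\qquad \mu_1=1,\quad\mu_2=2,\quad\mu_{k+2}=2\mu_k+2k .
$$
These sequences begin $1,2,4,7,11,16,22$ and $1,2,4,8,14,24,38$. Clearly $\mu_k\geq 2^{k/2}$ for $k\geq 2$. We also have
\begin{equation}\label{mu}
\mu_{k+1}\geq k^2-k+1=2\lambda_k-1\qquad(k\geq 1).
\end{equation}
This is seen from the values above for $k\leq 4$. It passes from $k$ to $k+2$ when $k\geq 3$, because then $2k^2+4\geq k^2+3k+3$.

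\begin{corollary}\label{pointed interval}
For every $k\geq 1$ we have $[\lambda_k,\mu_k]\subseteq\Pt_k$.
\end{corollary}

\begin{proof}
This is clear for $k=1,2$. If it holds for $k$ and $k+1$, then \eqref{two steps} shows that $\Pt_{k+2}$ contains
$$
[\,\lambda_{k+2},\ \mu_{k+1}+k+1\,]\qquad\text{and}\qquad[\,2\lambda_k+k+1,\ \mu_{k+2}\,].
$$
For the second interval, note that the intervals in \eqref{two steps} for consecutive $s$ leave no gap if $k\geq 2$, and that there is only one $s$ if $k=1$. By \eqref{mu} there is no gap between the two displayed intervals.
\end{proof}

The second kind of sweep produces a given size on any sufficiently large number of letters.

\begin{lemma}\label{pad}
If $s\in\Pt_k$ and $n\geq k+8$, then $[\,6s+k+2,\ 6s+n-4\,]\subseteq\Sp_n$. Consequently, if $[a,b]\subseteq\Pt_k$ with $a\leq b$, and $n\geq k+11$, then
$$
[\,6a+k+2,\ 6b+n-4\,]\subseteq\Sp_n .
$$
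\end{lemma}

\begin{proof}
Put $m=n-k\geq 8$ and $e=12\cdots m$, and choose $r$ with $3\leq r\leq m-3$. The set $L=[3,r]\cup[r+2,m-1]$ has $m-4\geq 4$ elements. Let $\tau$ be an order of $L$ such that $(e|_L,\tau)$ is simple, and form the word
$$
u=(r+1)\;m\;1\;\tau\;2 .
$$

We check that $(e,u)$ is simple. Let $I$ be a common interval with at least two letters. If $I$ contains both $1$ and $m$, it is the whole set. If $I$ contains two letters of $L$, then it contains $L$, by the choice of $\tau$. It then contains $r+1$, which lies between $3$ and $m-1$ in $e$. Being an interval of $u$, it contains $m$ and $1$ as well. The only other intervals of $u$ are $\{r+1,m\}$, the letter $1$ with the first letter of $\tau$, and the letter $2$ with the last letter of $\tau$. None is an interval of $e$: we have $r+1\leq m-2$ and $2\notin L$, and $\tau$ does not end in $3$ by Lemma~\ref{simple graph}.

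Let $P$ be a maximal domain of size $s$ on $k$ new letters, pointed at $v$. Inflate the letter $1$ of the Raynaud domain $\{e,\bar e,u,\bar u\}$ by $P$. This gives a maximal domain $D$ of size $4s$ on $n-1$ letters. Let $\T$ consist of all prefixes of the two words
$$
v\,2\,3\cdots r\qquad\text{and}\qquad(r+1)\,m .
$$
Conditions (T1) and (T2) hold. The last letters of words of $\T$ are the letters of $P$ together with $2,\dots,r+1$ and $m$. We verify (T3) and compute the terms of \eqref{sweep size}.
\begin{itemize}
\item[(a)] Each of the $4s$ orders of $D$ begins with a letter of $P$, or with $m$, $r+1$ or $2$.
\item[(b)] Each of the $k+r-1$ non-empty prefixes of $v\,2\cdots r$ is a prefix of only one order of $D$, namely $v\,2\cdots m$. The next letter is a letter of $P$ or lies in $[2,r+1]$.
\item[(c)] The words $r+1$ and $(r+1)\,m$ are prefixes of exactly the $s$ orders coming from $u$. The next letter is $m$ in the first case and a letter of $P$ in the second.
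\end{itemize}
So $\T$ is a sweep, and $D_\T$ is a maximal domain on $n$ letters of size $6s+k+r-1$. Letting $r$ vary proves the first assertion. If $n\geq k+11$ then each of the resulting intervals has at least six elements, and the second assertion follows.
\end{proof}

\begin{remark}\label{nine remark}
Taking $k=s=1$ gives $9\in\Sp_n$ for $n\geq 9$. For $n=7$ and $n=8$ the same sweep with $r=3$ applies to the simple permutations $u=461352$ and $u=4716352$. The first of these gives Example~\ref{nine}. For $n=6$, apply the first part of \eqref{two steps} to a Raynaud domain on five letters, which is pointed by Lemma~\ref{simple graph}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main theorem}(ii)]
Let $n\geq 28$. Inflating one letter of a Raynaud domain on $n-1$ letters by the basic domain on two letters shows that $8\in\Sp_n$. By Corollary~\ref{pointed interval} and Lemma~\ref{pad}, $\Sp_n$ contains the intervals
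$$
J_k=[\,6\lambda_k+k+2,\ 6\mu_k+n-4\,]\qquad(1\leq k\leq n-11).
$$
The interval $J_1$ begins at $9$. There is no gap between $J_k$ and $J_{k+1}$ provided that
$$
n\geq 6(\lambda_{k+1}-\mu_k)+k+6 .
$$
For $k=1,\dots,5$ the right side equals $13,20,27,28,23$. For $k\geq 6$ we have $\lambda_{k+1}\leq\mu_k$: this reads $22\leq 24$ for $k=6$, and follows from \eqref{mu} for $k\geq 7$. So the condition always holds, and
\begin{equation}\label{first range}
[\,8,\ 6\mu_k\,]\subseteq\Sp_n\qquad(n\geq 28,\ 1\leq k\leq n-11).
\end{equation}
Finally, $6\mu_{n-11}\geq 6\cdot 2^{(n-11)/2}>2^{n/2-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(iii)]
We may assume that $\varepsilon<1$. Put $\gamma=\limsup f(n)^{1/n}$. Repeated inflation of the basic domain on two letters gives $\gamma\geq 2$, and $\gamma$ is finite by Raz's bound \cite{Raz}. Fix $k\geq 2$ such that $q=f(k)$ satisfies $q^{1/k}>\gamma^{1-\varepsilon/2}$. For an integer $n_0\geq q$ put
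$$
U=\mu_{n_0},\qquad\Lambda=\lambda_{n_0}+n_0+q^2+kq+k .
$$
As functions of $n_0$, the first grows exponentially and the second quadratically. Fix $n_0$ so large that $7q\Lambda\leq 6U$. Define
$$
n_i=n_0+ik,\qquad L_0=\lambda_{n_0},\qquad L_{i+1}=qL_i+q^2+kq+n_i .
$$

We claim that $[L_i,\,q^iU]\subseteq\Pt_{n_i}$ for all $i\geq 0$. For $i=0$ this is Corollary~\ref{pointed interval}. Assume it for $i$, and let $t\in[L_{i+1},\,q^{i+1}U]$. Let $C$ be the integer attached to $q$ by Lemma~\ref{multiply}. Choose $j\in[1,q]$ with $t\equiv C+n_i-j\pmod q$, and note that $j\leq n_i$. The integer
$$
s=\frac{t-C-n_i+j}{q}-(j-1)
$$
satisfies
$$
L_i\leq\frac{t-kq-n_i}{q}-q\leq s\leq\frac tq\leq q^iU .
$$
Hence $s\in\Pt_{n_i}$, and Lemma~\ref{multiply} gives $t\in\Pt_{n_{i+1}}$. This proves the claim.

Since $q\geq 2$, both $\sum_{l\geq 0}q^{-l-1}$ and $\sum_{l\geq 0}lq^{-l-1}$ are at most $1$. Therefore
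$$
\frac{L_i}{q^i}\leq L_0+\sum_{l\geq 0}\frac{q^2+kq+n_0+lk}{q^{l+1}}\leq\Lambda .
$$
Also $n_i+2\leq(i+1)\Lambda\leq q^i\Lambda$. By Lemma~\ref{pad},
$$
[\,7\Lambda q^i,\ 6Uq^i\,]\subseteq\Sp_n\qquad\text{whenever } n\geq n_i+11 .
$$
These intervals overlap for consecutive $i$, by the choice of $n_0$. For large $n$ we also have $[8,6U]\subseteq\Sp_n$ by \eqref{first range}. Hence, for large $n$,
$$
\bigl[\,8,\ q^{\lfloor(n-n_0-11)/k\rfloor}\,\bigr]\subseteq\Sp_n .
$$
The upper endpoint is at least a positive constant times $\gamma^{(1-\varepsilon/2)n}$. On the other hand, $f(n)^{1-\varepsilon}\leq\gamma^{(1-\varepsilon)n+o(n)}$. So the upper endpoint exceeds $f(n)^{1-\varepsilon}$ for all sufficiently large $n$.
\end{proof}

\end{document}
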